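# Dimension-free stability of the affine logarithmic HLS and affine Beckner inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add a remainder term to Cai's affine logarithmic Hardy–Littlewood–Sobolev (HLS) inequality and to her affine version of Beckner's logarithmic Sobolev inequality. The remainder is the squared Hellinger distance to the extremals. Both its exponent and the order of its constant in the dimension are optimal. The method also gives dimension-free stability of the classical logarithmic HLS inequality and of the entropy power inequality for identically distributed vectors.

## 1. Results

Let $n\ge2$ and let $\sigma$ be the uniform probability measure on $S^{n-1}$. For $F\ge0$ on a probability space put $\operatorname{Ent}F=\int F\log(F/\int F)$. Let $f_0$ be the $L^2$-normalized positive multiple of $(1+|x|^2)^{-n/2}$, and set
$$\mathcal M=\{|\det A|^{1/2}f_0(A(\cdot-x_0)):A\in GL(n),\ x_0\in\mathbb R^n\},\qquad d(f)=\inf_{g\in\mathcal M}\|f-g\|_2 .$$

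Let $f\ge0$ with $\|f\|_2=1$. Let $X,Y$ be independent with density $f^2$, and let $r_f$ be the $\sigma$-density of $(X-Y)/|X-Y|$. With $\gamma$ denoting Euler's constant, put
$$A_f(z)=\int f(x)f(x+z)\,dx,\qquad \ell_f(u)=-\gamma+\int_0^\infty\big(A_f(tu)-e^{-t}\big)\frac{dt}t .$$
Define
$$D_1(f)=\int f^2\log f^2+n\,\mathbb E\log|X-Y|+n\gamma_n-\operatorname{Ent}r_f,$$
$$D_2(f)=n\gamma_0-\int f^2\log f^2-\log\int e^{n\ell_f}d\sigma .$$
Here $\gamma_n,\gamma_0$ are the sharp constants of [1], determined by $D_i(f_0)=0$. As in [1], we call $f$ *admissible* if $\int f^2|\log f|<\infty$ and, in addition,

- for $D_1$: $\int f^2\log(1+|x|^2)<\infty$;
- for $D_2$: $f\in W^{\beta,2}(\mathbb R^n)$ for some $\beta\in(0,\frac12)$.

In the notation of [1], $r_f=n\omega_n\rho_{\mathrm S_n(f^2)}^n$ and $e^{\ell_f}=\rho_{\mathrm R_0f}$, where $\omega_n$ is the volume of the unit ball. Thus $D_1/n$ is the deficit in the affine inequality of [1, Theorem 1] for the density $f^2$, and $D_2/n$ is the deficit in that of [1, Theorem 2]. Both are invariant under affine changes of variable that preserve the $L^2$ norm.

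### Previous results

Building on Haddad and Ludwig [2], Cai [1] proved that $D_1,D_2\ge0$, with equality exactly on $\mathcal M$. To my knowledge, no remainder term was known for either inequality.

Quadratic stability is known for the affine fractional Sobolev inequality of order $0<s<1$ (Fan, Li and Zhang [3]) and for a two-power variant of the affine HLS inequality with $0<\alpha<n$ (Wei and Wu [4]). Their constants come from compactness and are not controlled in the dimension or at the logarithmic endpoints. For affine $p$-Sobolev inequalities see [5].

For the weaker Euclidean inequalities, Carlen and Figalli, and then Carlen [6], proved stability of the planar logarithmic HLS inequality. Chen, Lu and Tang [7] proved stability of Beckner's inequality, and Chen and Wang [8] showed that its best constant is attained. Dolbeault, Esteban, Figalli, Frank and Loss [9] obtained the optimal dimensional dependence for the Sobolev and Gaussian logarithmic Sobolev inequalities.

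### New results

**Theorem 1.** *There is an absolute constant $c>0$ such that, for every $n\ge2$ and every admissible $f$,*
$$D_1(f)\ge c\,d(f)^2,\qquad D_2(f)\ge c\,d(f)^2 .$$
*In both inequalities and in every dimension, the exponent $2$ cannot be lowered and the best constant is less than $2$.*

So both main theorems of [1] hold, under their original hypotheses, with the extra term $\frac cn d(f)^2$, and the order $1/n$ is optimal. We do not compute a numerical value of $c$.

**Theorem 2.** *There is an absolute constant $c>0$ with the following properties.*

*(a) If $f$ is admissible for $D_1$, the classical logarithmic HLS deficit satisfies*
$$D_1(f)+\operatorname{Ent}r_f\ge c\inf_{\lambda>0,\,x_0}\|f-\lambda^{n/2}f_0(\lambda(\cdot-x_0))\|_2^2 .$$

*(b) Let $n\ge1$ and let $X,X'$ be independent with the same density $p$ on $\mathbb R^n$, with finite second moment and finite differential entropy $H(X)$. Then*
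$$H\Big(\frac{X+X'}{\sqrt2}\Big)-H(X)\ge c\inf_{q\ \mathrm{Gaussian}}\int(\sqrt p-\sqrt q)^2 .$$

For the entropy power inequality, quantitative stability is known under assumptions such as log-concavity [10], and $L^1$ stability without moment assumptions was recently proved in [11]. I know of no earlier quadratic, dimension-free bound in the generality of (b).

### Method

The passage from local to global estimates by a flow follows Christ [12] and [9]. Splitting a perturbation according to its size also comes from [9], and a related splitting of entropies appears in [11]. Rearranging a star body together with the function is the method of [1, 2]. The angular decomposition of an affine Hessian is used in [3].

The main new steps are the local estimates of Sections 5 and 6. They hold on a Hellinger neighbourhood whose size does not depend on $n$, although the entropy is unbounded there.

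Throughout, $C$ denotes absolute constants. In Proposition 7 and Sections 5 and 6, all $O$ and $o$ terms are uniform in the dimension and in the function.

## 2. Preliminaries

We write $(a)_l=a(a+1)\cdots(a+l-1)$ and $\Phi(s)=s\log s-s+1$, so that $\operatorname{Ent}F=\int\Phi(F)$ for a probability density $F$. We often use Gibbs' inequality
$$\int F\varphi\le\operatorname{Ent}F+\Big(\int F\Big)\log\int e^\varphi .$$

### 2.1 Inequalities on spheres

Let $\varphi=\sum\varphi_l$ be the expansion in spherical harmonics on $S^k$, $k\ge1$, with normalized measure. Beckner's form of the sharp HLS inequality [13] and its derivative at $p=2$ state that
$$\|\varphi\|_p^2\le\sum_l B_l\|\varphi_l\|_2^2,\qquad B_l=\frac{(k-k/p)_l}{(k/p)_l},\quad 2\le p<\infty,\tag{1}$$
$$\operatorname{Ent}\varphi^2\le\sum_le_l(k)\|\varphi_l\|_2^2,\qquad e_l(k)=\sum_{j=0}^{l-1}\frac{2k}{k+2j}.\tag{2}$$

Stereographic projection identifies $\mu=f_0^2dx$ with the uniform probability measure on $S^n$. We write $f=f_0v$, and take norms and entropies of $v$ with respect to $\mu$. The form $\mathcal E(v)=\sum e_l(n)\|v_l\|_2^2$ is a positive multiple of $\iint|v(\xi)-v(\eta)|^2|\xi-\eta|^{-n}$; see [13]. Put
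$$\mathcal H=\{v\in L^\infty(\mu):\mathcal E(v)<\infty\},\qquad \mathcal B=\{f_0v:\ 0\le v\in L^\infty(\mu),\ \|v\|_2=1\}.$$
The space $\mathcal H$ is closed under truncation, and $\mathcal B$ is affine invariant.

Let $\Lambda$ be the operator on $S^n$ with kernel $-2n\log|\xi-\eta|+\text{const}$, normalized by $\Lambda1=0$. Its eigenvalues are $\lambda_l=n(l-1)!/(n)_l$ for $l\ge1$. They decrease in $l$, and
$$\lambda_1=1,\qquad\lambda_2=\tfrac1{n+1},\qquad\lambda_4\le\tfrac1{10}.$$
The logarithmic HLS inequality [13, 14] says that $\frac12\langle a,\Lambda a\rangle\le\operatorname{Ent}a$ for probability densities $a$. Since $\Lambda\ge0$, all bounded probability densities $a,b$ satisfy
$$J(a,b):=\tfrac12\big(\operatorname{Ent}a+\operatorname{Ent}b-\langle a,\Lambda b\rangle\big)\ge0 .$$
Under stereographic projection, $|\xi-\eta|^2=4|x-y|^2/((1+|x|^2)(1+|y|^2))$. Hence, for independent $X\sim a\mu$ and $Y\sim b\mu$,
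$$J(a,b)=n\,\mathbb E\log|X-Y|-\tfrac12\big(H(X)+H(Y)\big)+n\gamma_n.\tag{3}$$

Let $\Theta(x,y)=\pm(x-y)/|x-y|$, a point of projective space. We identify functions on projective space with even functions on $S^{n-1}$. Let $T(a,b)$ be the $\sigma$-density of the image of $a\mu\otimes b\mu$ under $\Theta$. Put $Ta=T(a,1)$, so that $T^*\varphi(x)=\int\varphi(\Theta(x,y))\,d\mu(y)$. On $\mathcal B$ we then have
$$D_1(f)=\bar D_1(f)-\operatorname{Ent}T(v^2,v^2),\qquad \bar D_1(f):=J(v^2,v^2).\tag{4}$$

### 2.2 The Fourier form of $D_2$

Let $0\le f\in L^2$ and write $a=2\pi\xi\cdot u$. Since $A_f(tu)=\int|\hat f|^2\cos(at)\,d\xi$,
$$I_f^+(u):=\int_0^\infty\big(A_f(0)-A_f(tu)\big)e^{-t}\frac{dt}t=\frac12\int|\hat f|^2\log(1+a^2)\,d\xi,$$
$$I_f^-(u):=\int_0^\infty A_f(tu)(1-e^{-t})\frac{dt}t=\frac12\int|\hat f|^2\log(1+a^{-2})\,d\xi .$$
For the second identity, replace $1-e^{-t}$ by $e^{-st}-e^{-t}$ and let $s\downarrow0$. If either quantity is finite, then
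$$I_f^+(u)-I_f^-(u)=\int|\hat f|^2\log|2\pi\xi\cdot u|\,d\xi=\int_0^\infty\big(A_f(0)e^{-t}-A_f(tu)\big)\frac{dt}t.\tag{5}$$
This equals $-\gamma-\ell_f(u)$ when $\|f\|_2=1$.

For $f\in\mathcal B$, the Cauchy–Schwarz inequality gives $A_f(z)\le C_f(1+|z|)^{-n/2}$. So $I_f^-$ is bounded, and $D_2(f)\in(-\infty,\infty]$ is defined on all of $\mathcal B$.

For bounded $v$ and small $\alpha>0$, the conformal diagonalization of the Riesz kernel [13] reads
$$\int|\hat f|^2|\xi|^{-\alpha}d\xi=k_n(\alpha)\sum_l\frac{((n-\alpha)/2)_l}{((n+\alpha)/2)_l}\,\|(vf_0^{-\alpha/n})_l\|_2^2,$$
where $k_n$ is smooth and $k_n(0)=1$. Differentiate at $\alpha=0^+$. On the left use monotone convergence. On the right, the difference quotients of the multipliers lie in $[-e_l(n)/n,0]$ and tend to $-e_l(n)/n$. We obtain the following identity in $(-\infty,\infty]$:
$$n\int|\hat f|^2\log|\xi|\,d\xi=\mathcal E(v)+\int f^2\log f_0^2\,dx-nk_n'(0)\|f\|_2^2.\tag{6}$$
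If $f\in\mathcal B$ and $D_2(f)<\infty$, then $I_f^+$ is finite on a basis of $\mathbb R^n$. Hence $v\in\mathcal H$, by (6).

For real $v\in L^2(\mu)$ define the angular density
$$N_v(\theta)=n\omega_n\int_0^\infty|\widehat{f_0v}(s\theta)|^2s^{n-1}ds .$$
Then $N_1=1$ and $\int N_v\,d\sigma=\|v\|_2^2$. Define the linear map $\Pi$ by $N_{1+v}=1+2\Pi v+N_v$. By Cauchy–Schwarz, $(\Pi v)^2\le N_v$, so $\|\Pi v\|_2\le\|v\|_2$.

Let $L$ be the operator on $S^{n-1}$ with kernel $-n\log|u\cdot\theta|+\text{const}$, normalized by $L1=0$. It annihilates odd functions. On harmonics of degree $2j\ge2$ its eigenvalue is
$$c_j=(-1)^j\frac{(n/2)(j-1)!}{(n/2)_j},\qquad\text{so}\qquad |c_1|=1,\quad|c_2|=\frac2{n+2}.$$
This follows by differentiating at $s=0$ the normalized Funk–Hecke eigenvalues $(-1)^j(s/2)_j/((n-s)/2)_j$ of the kernel $|u\cdot\theta|^{-s}$.

For $v\in\mathcal H$ the function $LN_v$ is bounded. For $v\ge0$ this follows from (5) and (6), and in general from $N_v\le2N_{v_+}+2N_{v_-}$. By (5), (6) and $D_2(f_0)=0$, for $f\in\mathcal B$ with $v\in\mathcal H$,
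$$D_2(f)=\bar D_2(f)-\log\int e^{LN_v}d\sigma,\qquad\bar D_2(f):=\mathcal E(v)-\operatorname{Ent}v^2.\tag{7}$$

Thus, on $\mathcal B$, we have $D_i\le\bar D_i$, with equality for radial $f$. The functionals $\bar D_i$ are nonnegative and are invariant under rotations of $v$ on $S^n$.

### 2.3 Dimension-free operator bounds

For a spherical harmonic $\mathcal Y$ of degree $m$ on $S^{n-1}$, let $V_{\mathcal Y}\subset L^2(\mu)$ consist of the functions $a(|x|)\mathcal Y(x/|x|)$. This space is spanned by spherical harmonics on $S^n$, one of each degree $l\ge m$. As $\mathcal Y$ runs through an orthonormal basis, these spaces decompose $L^2(\mu)$ orthogonally. The Fourier transform preserves the angular factor $\mathcal Y$.

**Lemma 3.**

1. *For $p\ge2$, $\|\Lambda\varphi\|_p\le p\|\varphi\|_2$ and $\|L\varphi\|_p\le p\|\varphi\|_2$.*
2. *$\|T^*\varphi\|_{5/2}\le\|\varphi\|_2$. For even $m$ we have $T^*\mathcal Y\in V_{\mathcal Y}$, and $\|T^*\mathcal Y\|_2^2\le\frac15\|\mathcal Y\|_2^2$ if $m\ge4$.*
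3. *$\operatorname{Ent}N_v\le\mathcal E(v)$.*

*Proof.* (1) In (1) with $k\le n$, we have $B_{l+1}/B_l\le(n+l)/l$ for $l\ge1$. Also $\lambda_{l+1}/\lambda_l=l/(n+l)$ and $|c_{j+1}/c_j|=2j/(n+2j)$. So the sequences $\lambda_l^2B_l$ and $c_j^2B_{2j}$ are nonincreasing. Their first terms are at most $p-1$ and $(p-1)^2$.

(2) By the Funk–Hecke formula, $T^*\mathcal Y(x)=t_m(|x|)\mathcal Y(x/|x|)$ with $|t_m|\le1$.

Represent two independent samples from $\mu$ as $G_1/R_1$ and $G_2/R_2$. Here the $G_i$ are standard Gaussian vectors, $R_i^2\sim\chi_n^2$, and all four variables are independent. Then $\Theta$ is the direction of
$$G=\sqrt\zeta\,G_1-\sqrt{1-\zeta}\,G_2,\qquad\zeta=\frac{R_2^2}{R_1^2+R_2^2}\sim\mathrm{Beta}(\tfrac n2,\tfrac n2).$$
In Gaussian space, $\mathcal Y(G/|G|)$ is orthogonal to all polynomials of degree less than $m$. Conditioning on $(G_1,R_1,R_2)$ multiplies its Hermite component of degree $j$ by $\zeta^{j/2}$. Therefore
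$$\|t_m\|_2^2\le\mathbb E\zeta^m=\prod_{j<m}(1+s_j)^{-1},\qquad s_j=\frac n{n+2j}.$$
The product is largest for $n=2$, where it equals $1/(m+1)$. This gives the bound $1/5$.

Now apply (1), with $k=n-1$ and $p=5/2$, on each sphere $|x|=s$, and then apply Minkowski's inequality in $s$:
$$\|T^*\varphi\|_{5/2}^2\le\sum_mB_m\|t_m\|_{5/2}^2\|\varphi_m\|_2^2\le\sum_mB_m\prod_{j<m}(1+s_j)^{-4/5}\|\varphi_m\|_2^2 .$$
The $j$-th factor of $B_m$ is $1+k/(2k+5j)\le1+s_j/2\le(1+s_j)^{4/5}$. This proves the claim.

(3) The functional $\operatorname{Ent}$ is convex and homogeneous, hence subadditive. Apply (2) to the real and imaginary parts of $\widehat{f_0v}$ on each centred sphere, and integrate over the radius. A component of $v$ in $V_{\mathcal Y}$ receives the weight $e_m(n-1)$, which is at most $e_l(n)$ for every $l\ge m$. ∎

Suppose that $\|y\|_p\le ps$ for all $p\ge2$, where $s\le1/6$. Then $\sum_{j\ge3}\int|y|^j/j!\le\sum_{j\ge3}(es)^j\le Cs^3$. Consequently, for every set $U$ of probability $|U|$,
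$$\int_Ue^{|y|}\le e|U|+Cs^3,\qquad\text{and}\qquad\log\int e^y\le\tfrac12\|y\|_2^2+Cs^3\quad\text{if }\int y=0.\tag{8}$$

## 3. The second variations

Let $f_0\mathcal T$ be the tangent space of $\mathcal M$ at $f_0$. Differentiation shows that $\mathcal T$ is spanned by the harmonics of degree one on $S^n$ and the functions $x\cdot Bx/(1+|x|^2)$ with $\operatorname{tr}B=0$. Let $P$ be the orthogonal projection onto $\mathcal T$. Put
$$\mathcal Q_1(h)=\|h\|_2^2-4\|Th\|_2^2-\langle h,\Lambda h\rangle,\qquad \mathcal Q_2(h)=\mathcal E(h)-2\|h\|_2^2-2\|L\Pi h\|_2^2 .$$

**Lemma 4.** *Both forms vanish on $\mathcal T$. If $\int h\,d\mu=0$, then*
$$\mathcal Q_1(h)\ge\tfrac1{10}\|h-Ph\|_2^2,\qquad \mathcal Q_2(h)\ge\tfrac{2n}{n+2}\|h-Ph\|_2^2 .$$

*Proof.* Let $h$ be smooth on $S^n$ with mean zero, and put $f_s=f_0(1+sh)/\|1+sh\|_2$. Taylor expansion of (4) and (7) gives
$$D_1(f_s)=2s^2\mathcal Q_1(h)+o(s^2),\qquad D_2(f_s)=s^2\mathcal Q_2(h)+o(s^2).\tag{9}$$
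By Cai's inequalities and density, both forms are nonnegative on functions of mean zero.

For $t\in\mathcal T$, take a smooth curve $f_0v_s$ in $\mathcal M$ with $v_s=1+st+O(s^2)$ uniformly. The first expansion applies to this curve and gives $\mathcal Q_1(t)=0$. If $A_s$ is the matrix parameter of the curve, then $N_{v_s}(\theta)=|\det A_s|^{-1}|A_s^{-T}\theta|^{-n}$. This is smooth, so $N_{v_s}=1+2s\Pi t+O(s^2)$ uniformly. Lower semicontinuity of $\mathcal E$ now gives $\mathcal Q_2(t)\le\liminf s^{-2}D_2(f_0v_s)=0$. Thus $\mathcal T$ lies in the null space of both forms.

The operators $T$ and $L\Pi$ map $V_{\mathcal Y}$ into $\mathbb R\mathcal Y$, so we may treat each $V_{\mathcal Y}$ separately.

*Case $m=0$ or $m$ odd.* Both operators vanish on functions of mean zero. The eigenvalues of the forms are $1-\lambda_l$ and $e_l(n)-2$. They vanish for $l=1$, and are at least $\frac23$ and $\frac{2n}{n+2}$, respectively, for $l\ge2$.

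*Case $m=2$.* The same lower bounds hold on the kernel of $T$, respectively $L\Pi$, which has codimension at most one in $V_{\mathcal Y}$. The null vector $t$ spanning $\mathcal T\cap V_{\mathcal Y}$ is therefore not in that kernel. Write $h=st+h'$ with $h'$ in the kernel. Then $\mathcal Q_i(h)=\mathcal Q_i(h')$ and $\|h'\|_2\ge\|h-Ph\|_2$.

*Case $m\ge4$ even.* By Lemma 3, $\mathcal Q_1(h)\ge(1-\frac45-\frac1{10})\|h\|_2^2$. For $\mathcal Q_2$, use
$$e_4(n)-2-2c_2^2\ge\tfrac{2n}{n+2}+\tfrac{2n}{n+4}-\tfrac12\ge\tfrac{2n}{n+2}.\qquad∎$$

## 4. Reduction to a local estimate

We use continuous Steiner symmetrization $f\mapsto f^t$, $0\le t\le\infty$, in a given direction [15, 16]. It acts on level sets, preserves measure and inclusion, commutes with dilations, and fixes centred balls. It joins $f$ to its Steiner symmetral continuously in $L^2$. For nonnegative functions,
$$\iint f(x)k(x-y)g(y)\,dx\,dy\le\iint f^t(x)k^t(x-y)g^t(y)\,dx\,dy.\tag{10}$$
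This is the sliding argument of [15], which we recall. By Fubini's theorem, the layer cake formula and approximation, it suffices to treat finite unions of intervals on a line. Between merging times, all centres contract by the factor $e^{-t}$. Three intervals with centres $z_1,z_2,z_3$ contribute a nonincreasing function of $|z_1-z_2-z_3|$, and (10) follows.

Riesz's inequality is (10) with the symmetric decreasing rearrangements $f^\star,k^\star,g^\star$ on the right. Both rearrangements preserve $\mathcal B$, because they preserve order and fix the multiples of $f_0$.

**Lemma 5.** *For $f\in\mathcal B$ we have $D_i(f^t)\le D_i(f)$ and $0\le D_i(f^\star)\le D_i(f)$. For bounded probability densities $a,b$,*
$$\operatorname{Ent}T(a,b)\le J(a,b).\tag{11}$$

*Proof.* Let $K$ range over the star-shaped sets of volume $\omega_n$ that lie between two centred balls. Then $\rho_K^n$ ranges over the $\sigma$-densities that are bounded away from $0$ and $\infty$. Up to a null set, $K^t$ belongs to the same class, since $sK^t=(sK)^t\subset K^t$ for $0<s<1$.

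Let $X\sim a\mu$ and $Y\sim b\mu$ be independent, and let $r$ be the density of the direction of $X-Y$. The Gibbs variational principle gives
$$n\,\mathbb E\log|X-Y|-\operatorname{Ent}r=\inf_Kn\,\mathbb E\log\|X-Y\|_K .$$
Since $\log\|z\|_K=\int_0^\infty(1_{s>1}-1_{sK}(z))\,ds/s$, this infimum does not increase under either rearrangement of the Lebesgue densities of $X$ and $Y$. Their differential entropies are unchanged. This proves the monotonicity of $D_1$. It also proves (11), by (3), because $\operatorname{Ent}T(a,b)\le\operatorname{Ent}r$, $J\ge0$, and $r=1$ for radial densities.

For $0<\alpha<1/2$ put $\ell_{f,\alpha}(u)=\int_0^\infty t^{\alpha-1}(A_f(tu)-1_{t<1})\,dt$. By Hölder duality,
$$\|1+\alpha\ell_{f,\alpha}\|_{L^{n/\alpha}(\sigma)}=\frac\alpha{n\omega_n}\sup_K\int A_f(z)\|z\|_K^{\alpha-n}dz .$$
The right side does not decrease under either rearrangement. As $\alpha\downarrow0$, the functions $\ell_{f,\alpha}$ are uniformly bounded above and converge pointwise to $\ell_f$. By dominated convergence, the $(n/\alpha)$-th power of the left side tends to $\int e^{n\ell_f}d\sigma$. This proves the monotonicity of $D_2$.

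Finally, $D_i(f^\star)=\bar D_i(f^\star)\ge0$. ∎

**Lemma 6.** *If $f\in\mathcal B$ and $0<\varepsilon\le d(f)$, there is $g\in\mathcal B$ with $d(g)=\varepsilon$ and $D_i(g)\le D_i(f)$.*

*Proof.* Give $\Sigma=\{g\in\mathcal B:D_i(g)\le D_i(f)\}$ the $L^2$ topology. Let $\mathcal C$ be the connected component of $f$, which is closed in $\Sigma$.

Let $g\in\mathcal C$. By Lemma 5, all iterated Steiner symmetrals of $g$ lie in $\mathcal C$. A sequence of them converges to $g^\star$ [15], and $g^\star\in\Sigma$. Hence $g^\star\in\mathcal C$.

Write $g^\star=f_0v$. For $O\in SO(n+1)$,
$$D_i\big(f_0(v\circ O)\big)\le\bar D_i\big(f_0(v\circ O)\big)=\bar D_i(g^\star)=D_i(g^\star).$$
Since $SO(n+1)$ is connected, $f_0(v\circ O)\in\mathcal C$.

The competing symmetries theorem of Carlen and Loss [17, Theorem 4.6] states that alternating a suitable fixed rotation with $\star$ produces a sequence converging to $f_0$ in $L^2$. Since $f_0\in\Sigma$, we get $f_0\in\mathcal C$. The continuous function $d$ therefore takes every value in $[0,d(f)]$ on $\mathcal C$. ∎

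The infimum defining $d(f)$ is attained. Indeed, if $(A,x_0)$ leaves every compact set, then along a subsequence the mass of the corresponding element of $\mathcal M$ either leaves every ball or concentrates on slabs of vanishing width. So these elements tend weakly to $0$, whereas $\int ff_0>0$.

After an affine change of variables, we may assume that $f_0$ is a nearest point. Then
$$f=f_0(1+h),\qquad h\ge-1,\qquad\|h\|_2=\varepsilon=d(f),\qquad Ph=0,\qquad\int h\,d\mu=-\varepsilon^2/2.\tag{12}$$

**Proposition 7.** *For $f\in\mathcal B$ satisfying (12), as $\varepsilon\to0$,*
$$D_1(f)\ge\big(\tfrac15-o(1)\big)\varepsilon^2,\qquad D_2(f)\ge\big(\tfrac{2n}{n+2}-o(1)\big)\varepsilon^2,$$
*uniformly in $n$ and $f$.*

This is proved in Sections 5 and 6.

**Proof of Theorem 1.** Choose an absolute $\varepsilon_0\in(0,1)$ such that $D_i\ge d^2/10$ on $\mathcal B\cap\{d\le\varepsilon_0\}$. If $d(f)>\varepsilon_0$, Lemma 6 gives $D_i(f)\ge\varepsilon_0^2/10$. Since $d^2\le2$, the theorem holds on $\mathcal B$ with $c=\varepsilon_0^2/20$.

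For admissible $f$, it suffices to find $f_k\in\mathcal B$ with $f_k\to f$ in $L^2$ and $\limsup D_i(f_k)\le D_i(f)$. Let $f_k$ be the normalization of $\eta(x/k)\min(f,k)$, where $0\le\eta\le1$ is a smooth compactly supported cutoff equal to $1$ near $0$. The entropies converge by dominated convergence, since $t|\log t|\le s+s|\log s|$ for $0\le t\le s$.

For $D_1$, admissibility gives $\mathbb E\big|\log|X-Y|\big|<\infty$, so the logarithmic energies converge. Also $r_{f_k}\to r_f$ in $L^1$, and $\operatorname{Ent}$ is lower semicontinuous.

For $D_2$, we have $f_k\to f$ in $W^{\beta,2}$, so $I^+_{f_k}\to I^+_f$ pointwise. Fatou's lemma gives $\liminf I^-_{f_k}\ge I^-_f$, and then $\liminf\int e^{n\ell_{f_k}}\ge\int e^{n\ell_f}$.

For sharpness, let $h$ be the normalized harmonic of degree two on $S^n$ that is radial in $x$, and define $f_s$ as in (9). Near $f_0$, the set $\mathcal M$ is a smooth embedded submanifold of $L^2$, and $h\perp\mathcal T$. Hence $d(f_s)\sim|s|$. By (9),
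$$\frac{D_1(f_s)}{d(f_s)^2}\to\frac{2n}{n+1},\qquad\frac{D_2(f_s)}{d(f_s)^2}\to\frac{2n}{n+2}.\qquad∎$$

## 5. The local estimate for $D_1$

We argue in an abstract setting, which also covers Theorem 2. Let $(\Omega,\mu)$ and $(S,\sigma)$ be probability spaces, and let $\Theta:\Omega^2\to S$ be a symmetric map sending $\mu\otimes\mu$ to $\sigma$. Let $\Lambda$ have a symmetric kernel in $L^2(\mu\otimes\mu)$, with $\Lambda1=0$. Let $P$ be the orthogonal projection onto a closed space $\mathcal T$ of functions of mean zero. Define $T$, $J$ and $\mathcal Q_1$ as before, and put
$$\mathcal D(F)=J(F,F)-\operatorname{Ent}T(F,F).$$

**Proposition 8.** *Let $F=(1+h)^2$ be a probability density of finite entropy, with $h\ge-1$, $Ph=0$ and $\|h\|_2=\varepsilon$. Suppose that the kernel of $\Lambda$ is integrable against $F\mu\otimes F\mu$, and that:*

*(A) $\|T^*\varphi\|_{5/2}\le\|\varphi\|_2$, and $\|\Lambda\varphi\|_p\le p\|\varphi\|_2$ for all $p\ge2$.*

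*(B) $\mathcal Q_1$ vanishes on $\mathcal T$, and $\mathcal Q_1(\varphi)\ge\kappa\|\varphi-P\varphi\|_2^2$ for all $\varphi$ of mean zero, where $0<\kappa\le\frac12$.*

*(C) $\operatorname{Ent}T(a,b)\le J(a,b)$ for all probability densities $a,b$ bounded by multiples of $F$.*

*Then $\mathcal D(F)\ge(2\kappa-o(1))\varepsilon^2$, where $o(1)$ depends only on $\varepsilon$.*

Lemmas 3, 4 and 5 verify these hypotheses for $D_1$ with $\kappa=1/10$. So Proposition 8 gives the first half of Proposition 7.

*Proof.* Let $M\ge4$ be an absolute constant, to be chosen below. Put
$$\Omega_0=\{F\le M\},\qquad\delta=\int_{F>M}F\,d\mu,\qquad g=\frac{F1_{\Omega_0}}{1-\delta}.$$
Then $\int_{F>M}h^2\le\delta\le4\varepsilon^2$ and $\|g-1\|_2\le C\sqrt M\varepsilon$. We take $\varepsilon$ small in terms of $M$, so that in particular $\|g\|_2\le2$ and $\delta\le\frac12$.

**Step 1: removing the large values.** We show that
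$$\mathcal D(F)\ge(1-\delta)^2\mathcal D(g)+\delta-o(\varepsilon^2).\tag{13}$$
In this step the constants $C$ do not depend on $M$.

Let $r=T(F,F)$ and $E=\{r>4\}$. Conditional Jensen gives $\int\sqrt r\ge(\int\sqrt F)^2$. Hence
$$\|\sqrt r-1\|_2^2\le2\varepsilon^2,\qquad\int_Er\,d\sigma\le8\varepsilon^2.\tag{14}$$
We split $\{F>M\}$ according to the probability that $\Theta$ lands in $E$:
$$\pi(x)=\int1_E(\Theta(x,y))g(y)\,d\mu(y),$$
$$\Omega_1=\{F>M,\ \pi\ge\tfrac9{16}\},\qquad\Omega_2=\{F>M,\ \pi<\tfrac9{16}\}.$$
Put $p_j=\int_{\Omega_j}F$ and $a_j=F1_{\Omega_j}/p_j$, omitting any index with $p_j=0$. Thus $a_0=g$, and $\mathcal D(F)=\sum_{i,j}p_ip_j\Delta_{ij}$, where
$$\Delta_{ij}=\tfrac12\int(a_i+a_j)\log F-\tfrac12\langle a_i,\Lambda a_j\rangle-\int T(a_i,a_j)\log r .$$
All terms are finite, since $\operatorname{Ent}r\le2\operatorname{Ent}F$. The first two terms add up to $J(a_i,a_j)+\frac12\log(p_ip_j)$. Gibbs' inequality and (C) therefore give
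$$\Delta_{00}\ge\mathcal D(g)+\log p_0,\qquad\Delta_{ij}\ge\tfrac12\log(p_ip_j).$$
So the term $(0,0)$ contributes at least $p_0^2\mathcal D(g)-\delta$. The terms with $i,j\ge1$ contribute at least $\delta(p_1\log p_1+p_2\log p_2)=-o(\varepsilon^2)$.

*The term $(1,0)$.* By (14), the function $r(1+\varepsilon^{-2}1_E)$ has integral at most $9$. Using its logarithm in Gibbs' inequality, we get
$$\int T(a_1,g)\log r+\tfrac9{16}\log\varepsilon^{-2}\le\operatorname{Ent}T(a_1,g)+\log9 .$$
By (C) and the elementary inequality $p\log(p/s)\ge4p-e^4s$,
$$2p_1\Delta_{10}\ge p_1\log\frac{p_1}{C\varepsilon^{9/4}}\ge4p_1-C\varepsilon^{9/4}.\tag{15}$$

*The term $(2,0)$.* Put
$$\varphi=\log_+(r/4),\qquad\psi(x)=\int\varphi(\Theta(x,y))g(y)\,d\mu(y),\qquad Z=T^*e^{\varphi/2}\ge1 .$$
The function $\varphi$ vanishes off $E$, so $\psi=0$ where $\pi=0$. Elsewhere, Jensen's inequality conditional on $\Theta\in E$, followed by Cauchy–Schwarz, gives
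$$\pi e^{\psi/(4\pi)}\le\int e^{\varphi(\Theta(x,y))/4}g(y)\,d\mu(y)\le2\sqrt Z .$$
Hence $\psi\le2\pi\log Z+C$, and so
$$\psi\le\tfrac9{20}\log Z^{5/2}+C\qquad\text{on }\Omega_2.\tag{16}$$

Since $0\le e^{\varphi/2}-1\le|\sqrt r-1|$, (A) and (14) give $\|Z-1\|_{5/2}\le\sqrt2\varepsilon$. Also $\mu(\Omega_2)\le p_2$, and (8) applies to $20\Lambda g=20\Lambda(g-1)$. Thus both $W=Z^{5/2}$ and $W=e^{20|\Lambda g|}$ satisfy
$$\int_{\Omega_2}W\,d\mu\le C(p_2+\varepsilon^{5/2}).$$
Put $I=\int_{\Omega_2}F\log F\ge p_2\log M$. For either choice of $W$, Jensen's inequality gives
$$\int_{\Omega_2}F\log W\le I+p_2\log\Big(\frac1{p_2}\int_{\Omega_2}W\Big)\le I+Cp_2+\varepsilon^{5/2}.$$
We combine this with (16), with $\log r\le\varphi+\log4$, and with $\int g\log F\ge\log p_0$:
$$\begin{aligned}2p_2\Delta_{20}&\ge I-2\int_{\Omega_2}F\psi-\int_{\Omega_2}F|\Lambda g|-Cp_2\\&\ge\big(1-\tfrac9{10}-\tfrac1{20}\big)I-Cp_2-C\varepsilon^{5/2}.\end{aligned}$$
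Now fix $M$ so that $\frac1{20}\log M-C\ge4$. Then $2p_2\Delta_{20}\ge4p_2-C\varepsilon^{5/2}$.

Together with (15), this shows that the mixed terms contribute at least $4p_0\delta-o(\varepsilon^2)\ge2\delta-o(\varepsilon^2)$. This proves (13).

**Step 2: the bounded part.** Let $U=\{|h|>\sqrt\varepsilon\}$. Then $\mu(U)\le\varepsilon$ and $\{F>M\}\subset U$. Put $u=g-1$, and write
$$h=h_1+h_2,\qquad u=u_1+u_2,\qquad\text{where }h_2=h1_U,\quad u_2=u1_U .$$
We have $\|u_1\|_\infty=O(\sqrt\varepsilon)$ and $\|u_1-2h_1\|_2=o(\varepsilon)$. By Hölder's inequality, $\|u_2\|_{5/3}+\|h_2\|_{5/3}=O(\varepsilon^{11/10})$.

By (B), every $t\in\mathcal T$ satisfies $t=4T^*Tt+\Lambda t$. Hence $\|t\|_{5/2}\le7\|t\|_2$ by (A). By duality, $T$, $\Lambda$ and $P$ map $L^{5/3}$ to $L^2$ with norm at most $7$. Therefore
$$\|Tu_2\|_2+\|\Lambda u_2\|_2+\|Ph_1\|_2+\Big|\int h_1\Big|=o(\varepsilon).\tag{17}$$
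In particular, $\frac12\langle g,\Lambda g\rangle=2\langle h_1,\Lambda h_1\rangle+o(\varepsilon^2)$.

Using Taylor's formula off $U$, and the inequality $\Phi(s)\ge(\sqrt s-1)^2$ on $U$, we obtain
$$\operatorname{Ent}g\ge2\|h_1\|_2^2+\int_{U\cap\Omega_0}h^2-o(\varepsilon^2).$$

Next, $T(g,g)=1+y+z$, where $y=2Tu_1$ and $z=2Tu_2+T(u,u)$. Since $T(\cdot,\cdot)$ is a conditional expectation, $\|y\|_\infty=O(\sqrt\varepsilon)$ and $\|T(u,u)\|_2\le\|u\|_2^2$. Thus $\|z\|_2=o(\varepsilon)$. Where $|z|\le\sqrt\varepsilon$, we have $\Phi(1+y+z)\le(\frac12+o(1))(y+z)^2$. Elsewhere, $\Phi(1+y+z)\le(y+z)^2\le Cz^2$. Hence
$$\operatorname{Ent}T(g,g)\le8\|Th_1\|_2^2+o(\varepsilon^2).$$

Combining these estimates, and then using (B) and (17),
$$\mathcal D(g)\ge2\mathcal Q_1(h_1)+\int_{U\cap\Omega_0}h^2-o(\varepsilon^2)\ge2\kappa\int_{\Omega_0}h^2-o(\varepsilon^2).$$
Insert this in (13) and use $\delta\ge\int_{F>M}h^2$. ∎

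## 6. The local estimate for $D_2$

For a bounded probability density $w$ on $S^{n-1}$, define a quadratic form on $\mathcal H$ by
$$Q_w(\varphi)=\mathcal E(\varphi)-\langle w,LN_\varphi\rangle+\|\varphi\|_2^2\operatorname{Ent}w .$$
This form and its polarization have the following properties.

- **(i)** $Q_w(1,\varphi)=(\int\varphi)\operatorname{Ent}w-\langle w,L\Pi\varphi\rangle$.
- **(ii)** $Q_w(\varphi)\ge\operatorname{Ent}\varphi^2$ for $\varphi\ge0$. This follows from $D_2\ge0$ on $\mathcal B$, (7), Gibbs' inequality and homogeneity.
- **(iii)** $Q_w(\varphi,\varphi')\le0$ if $\varphi,\varphi'\ge0$ and $\varphi\varphi'=0$. Indeed, by (6), $Q_w$ is $n$ times the $w$-average of (5), plus a multiplication form. The multiplication form has no cross term, and the cross term in the last integral of (5) is nonpositive.
- **(iv)** $Q_w\ge0$ on $\mathcal H$. This follows by applying (ii) and (iii) to $\varphi_+$ and $\varphi_-$.

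Let $v=1+h$ be as in (12). We may assume that $D:=D_2(f)\le2\varepsilon^2$, so $v\in\mathcal H$. Choose $w=e^{LN_v}/\int e^{LN_v}$. This is a bounded density, and $D=Q_w(v)-\operatorname{Ent}v^2$.

**Step 1: splitting.** Put
$$g=\min(h,1),\qquad b=(h-1)_+,\qquad\delta=\|b\|_2^2\le\varepsilon^2,\qquad y=L\Pi(g+2b).$$
By (iii), $Q_w(1-g,b)\le0$, that is, $Q_w(g,b)\ge Q_w(1,b)$. Expanding $Q_w(1+g+b)$ and using (i) and (ii), we get
$$Q_w(v)\ge(1-C\varepsilon)\operatorname{Ent}w-2\langle w,y\rangle+Q_w(g)+\operatorname{Ent}b^2 .$$
Since $|g|\le1$, and $g=1$ where $b>0$, we have the pointwise bound
$$\Phi(v^2)\le2g^2+C|g|^3+b^2\log b^2+Cb^2 .$$
Hence
$$D\ge(1-C\varepsilon)\operatorname{Ent}w-2\langle w,y\rangle+Q_w(g)-2\|g\|_2^2-C\int|g|^3+\delta\log\frac1\delta-C\delta.\tag{18}$$

By Gibbs' inequality, Lemma 3(1) and (8),
$$2\langle w,y\rangle\le\tfrac12\operatorname{Ent}w+\tfrac12\log\int e^{4y}\le\tfrac12\operatorname{Ent}w+C\varepsilon^2 .$$
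With (iv) and $D\le2\varepsilon^2$, inequality (18) now gives $\operatorname{Ent}w+\delta\log(1/\delta)\le C\varepsilon^2$. Since $\delta\le\varepsilon^2$,
$$\operatorname{Ent}w\le C\varepsilon^2,\qquad\delta=o(\varepsilon^2).\tag{19}$$

**Step 2: the anisotropic term is negligible.** We claim that
$$\langle w,LN_g\rangle\le2\sqrt\varepsilon\,\big(\mathcal E(g)+\varepsilon^2\big).\tag{20}$$
Write $w=w_1+w_2$ with $w_1=\min(w,2)$. Pointwise comparison with $\Phi(w)$ gives
$$\|w_1-1\|_2^2+\int w_2\big(1+\log(1+w_2)\big)\le C\operatorname{Ent}w\le C\varepsilon^2 .$$
Let $R=\varepsilon^{-1/2}$. By Gibbs' inequality, Lemma 3 and (8),
$$R\langle w_1,LN_g\rangle\le\operatorname{Ent}N_g+\|g\|_2^2\log\int e^{RL(w_1-1)}\le\mathcal E(g)+\varepsilon^2 .$$
For small $\varepsilon$, the function $\tilde w=1-R\int w_2+Rw_2$ is a bounded probability density, and
$$\operatorname{Ent}\tilde w\le\int(1+Rw_2)\log(1+Rw_2)\le CR(1+\log R)\varepsilon^2\le1 .$$
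Property (iv), applied with $\tilde w$, gives
$$R\langle w_2,LN_g\rangle=\langle\tilde w,LN_g\rangle\le\mathcal E(g)+\varepsilon^2 .$$
Adding the two bounds proves (20).

**Step 3: conclusion.** By (2) and $\|g\|_2\le\varepsilon$, we have $\int g^2\log(g^2/\varepsilon^2)\le\mathcal E(g)$. The integrand is everywhere at least $-\varepsilon^2$, and it is at least $g^2\log(1/\varepsilon)$ where $|g|>\sqrt\varepsilon$. Therefore
$$\int|g|^3\le\varepsilon^{5/2}+\frac{\mathcal E(g)+\varepsilon^2}{\log(1/\varepsilon)}.\tag{21}$$
By Gibbs' inequality, (8) and (19),
$$(1-C\varepsilon)\operatorname{Ent}w-2\langle w,y\rangle\ge-\log\int e^{2y}-C\varepsilon^3\ge-2\|L\Pi g\|_2^2-o(\varepsilon^2).$$
Insert this, (19), (20) and (21) into (18). Since $\|L\Pi g\|_2\le\|g\|_2\le\varepsilon$, we obtain
$$D\ge(1-o(1))\,\mathcal Q_2(g)-o(\varepsilon^2).$$
Finally, $\|g-h\|_2=o(\varepsilon)$ by (19). So $\int g=o(\varepsilon)$ and $\|Pg\|_2=o(\varepsilon)$. Lemma 4, applied to $g-\int g$, gives
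$$D\ge\big(\tfrac{2n}{n+2}-o(1)\big)\varepsilon^2 .$$
This completes the proof of Proposition 7, and hence of Theorem 1. ∎

## 7. Proof of Theorem 2

**(a)** Apply Proposition 8 with $S$ a single point, the same $\Lambda$, and $\mathcal T$ the space of harmonics of degree one. Then $\mathcal D(v^2)=\bar D_1(f)$, and the hypotheses hold with $\kappa=1/2$. The functional $\bar D_1$ is invariant under translations and dilations. It does not increase under either rearrangement, by the proof of Lemma 5 with $K$ the unit ball. The arguments of Section 4 therefore apply, with $\mathcal M$ replaced by the translates and dilates of $f_0$.

**(b)** Let $\mu=\sigma$ be the standard Gaussian measure, let $\Theta(x,y)=(x+y)/\sqrt2$, and let $\Lambda$ have kernel $-x\cdot y$. For independent $X\sim a\mu$ and $Y\sim b\mu$ of finite relative entropy,
$$J(a,b)-\operatorname{Ent}T(a,b)=H\Big(\frac{X+Y}{\sqrt2}\Big)-\frac{H(X)+H(Y)}2 .$$
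So (C) is the Shannon–Stam inequality [18], and $\mathcal D$ is the deficit in (b).

The operator $T=T^*$ multiplies Hermite polynomials of degree $j$ by $2^{-j/2}$. By Nelson's theorem [19], it is a contraction from $L^2$ to $L^3$. The operator $-\Lambda$ is the projection onto linear functions. Thus (A) holds.

The form $\mathcal Q_1$ vanishes in degrees $1$ and $2$, and has eigenvalue $1-2^{2-j}\ge\frac12$ in degree $j\ge3$. So (B) holds with $\kappa=\frac12$, where $\mathcal T$ is spanned by the Hermite polynomials of degrees $1$ and $2$. This is the tangent space of the Gaussian family.

As in Section 4, a nearest Gaussian exists and can be made standard by an affine map. Let $\varepsilon^2$ be the infimum in (b). Proposition 8 shows that the deficit is at least $\varepsilon^2/2$ whenever $\varepsilon\le\varepsilon_0$, for an absolute $\varepsilon_0\in(0,1)$.

If $\varepsilon>\varepsilon_0$, consider $X_t=e^{-t}X+\sqrt{1-e^{-2t}}\,G$, where $G$ is an independent standard Gaussian vector. Its density depends continuously on $t\in[0,\infty]$ in $L^1$, hence in Hellinger distance, and it is Gaussian at $t=\infty$. Its deficit is nonincreasing in $t$, by de Bruijn's identity and the Blachman–Stam inequality [18, 20]. At some time its distance to the Gaussians equals $\varepsilon_0$. The deficit of $X$ is therefore at least $\varepsilon_0^2/2\ge\varepsilon_0^2\varepsilon^2/4$. ∎

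## References

1. X. Cai, *Affine logarithmic HLS and Beckner-type logarithmic Sobolev inequalities*, arXiv:2504.09251.
2. J. Haddad, M. Ludwig, *Affine Hardy–Littlewood–Sobolev inequalities*, arXiv:2212.12194.
3. S. Fan, G.-D. Li, J. Zhang, *Sharp stability for the affine fractional Sobolev inequality*, arXiv:2605.03732.
4. Z. Wei, D. Wu, *Sharp asymptotics and stability for a two-power affine Hardy–Littlewood–Sobolev inequality*, arXiv:2611.14917.
5. S. Fan, G.-D. Li, J. Zhang, arXiv:2606.09555 and arXiv:2609.28215; R. L. Frank, Y. Li, D. Yang, arXiv:2607.06415.
6. E. Carlen, A. Figalli, arXiv:1107.5976; E. Carlen, arXiv:2312.00614.
7. L. Chen, G. Lu, H. Tang, arXiv:2210.06727 and arXiv:2312.11787.
8. L. Chen, B. Wang, *Attainment of the sharp stability constant of Beckner conformal log-Sobolev inequality*, arXiv:2610.18327.
9. J. Dolbeault, M. Esteban, A. Figalli, R. Frank, M. Loss, *Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence*, Camb. J. Math. 13 (2025).
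10. T. Courtade, M. Fathi, A. Pananjady, arXiv:1610.07969; R. Eldan, D. Mikulincer, arXiv:1903.07140.
11. N. El Fartass, L. Gavalakis, I. Kontoyiannis, *$L^1$ stability of the entropy power inequality in $\mathbb R^d$ without moment assumptions*, arXiv:2611.27790.
12. M. Christ, *A sharpened Riesz–Sobolev inequality*, arXiv:1706.02007.
13. W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993); *Logarithmic Sobolev inequalities and the existence of singular integrals*, Forum Math. 9 (1997).
14. E. Carlen, M. Loss, *Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$*, Geom. Funct. Anal. 2 (1992).
15. H. Brascamp, E. Lieb, J. Luttinger, *A general rearrangement inequality for multiple integrals*, J. Funct. Anal. 17 (1974).
16. F. Brock, *Continuous Steiner-symmetrization*, Math. Nachr. 172 (1995); *Continuous rearrangement and symmetry of solutions of elliptic problems*, Proc. Indian Acad. Sci. Math. Sci. 110 (2000).
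17. E. Lieb, M. Loss, *Analysis*, 2nd ed., Amer. Math. Soc., 2001.
18. A. Dembo, T. Cover, J. Thomas, *Information theoretic inequalities*, IEEE Trans. Inform. Theory 37 (1991).
19. E. Nelson, *The free Markoff field*, J. Funct. Anal. 12 (1973).
20. E. Carlen, A. Soffer, *Entropy production by block variable summation and central limit theorems*, Comm. Math. Phys. 140 (1991).
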